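\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title{Stabbing Pairwise Intersecting Disks by Five Points:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled, Kaplan, Mulzer, Roditty, Seiferth, Sharir, and Willert showed that
five points stabbing $n$ pairwise intersecting disks in the plane can be found
in deterministic $O(n)$ time. We prove this with two short calculations and no
case analysis. Each disk is lifted to a ball in $\R^3$. The balls always have a
common point $(z,h)$, and the disks are stabbed by $z$ and the four points
$z\pm(h,0)$, $z\pm(0,h)$. One smallest enclosing ball computation finds $(z,h)$.
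\end{abstract}

\section{Introduction}

A clique in a disk graph is a set of pairwise intersecting disks. Such disks
need not share a point, but a few points always \emph{stab} them, in the sense
that every disk contains one of the points. Amb\"uhl and Wagner~\cite{AW} used
this fact to approximate maximum cliques in disk graphs.

The question of how many points are needed goes back to Gallai.
Stach\'o~\cite{S65} gave a construction with five points, and Danzer~\cite{Da}
and Stach\'o~\cite{S81} proved that four suffice. An example of
Gr\"unbaum~\cite{Gr} shows that three do not. The proofs for four points are
long, and they do not directly give fast algorithms.

Har-Peled et al.~\cite{HP} showed how to find five stabbing points in
deterministic linear time. They stab the small disks with one point and the
large disks with four, using four lemmas on lenses. To separate the two groups,
they design an LP-type problem and verify its axioms and computational
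primitives. Carmi, Katz, and Morin~\cite{CKM} then found four points in linear
time, and they also gave a shorter proof for five. That proof computes the
smallest disk meeting all the given disks, again as an LP-type problem. It
normalizes three tangent lines of this disk, and then treats several cases for
the position of a center, with the help of auxiliary tangent circles. Biniaz,
Bose, and Wang~\cite{BBW} gave a five-point algorithm that needs no LP-type
subroutine, at the price of further planar case distinctions.

We give a new proof of the theorem of Har-Peled et al. It treats all disks
alike, and it uses no tangents, no ordering by radius, and no general position
assumption. The existence of the five points follows from two inequalities and
elementary convexity. For the running time we make one call to a classical
algorithm for the smallest ball enclosing a point set. The algorithm
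of~\cite{BBW} needs no such call; what we simplify is the proof.

Some ingredients are borrowed. Our five points are the center and the corners
of a square, as in~\cite{CKM}, but we choose the position and size of the square
differently. The proof of Lemma~\ref{lem:common} follows the standard minimax
argument for the theorems of Jung~\cite{Ju} and Kirszbraun~\cite{Ki}. The
lifting is related to the optimal M\"obius transformations of Bern and
Eppstein~\cite{BE}, as we explain in Section~\ref{sec:existence}. We know of no
earlier use of it for stabbing, although we did not have the full texts
of~\cite{BBW,Da,S65,S81} at hand.

\section{The Geometry of Lifted Disks}

Let $\D=\{D_1,\dots,D_n\}$ be a set of pairwise intersecting closed disks, where
$D_i$ has center $c_i\in\R^2$ and radius $r_i$. Thus $|c_i-c_j|\le r_i+r_j$ for
all $i,j$. The \emph{lift} of $D_i$ is the closed ball
$B_i\subset\R^2\times\R$ with center and radius
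\[
   m_i=\bigl(c_i,\;r_i/\sqrt2\,\bigr),\qquad \rho_i=\sqrt{3/2}\;r_i .
\]
Expanding $|(z,h)-m_i|^2\le\rho_i^2$, we see that $(z,h)\in B_i$ if and only if
\begin{equation}\label{eq:ball}
   |z-c_i|^2+h^2-\sqrt2\,h\,r_i\;\le\;r_i^2 .
\end{equation}
In particular, $B_i$ meets the plane $h=0$ in $D_i$. For $z\in\R^2$ and
$h\in\R$, let
\[
   P(z,h)=\{\,z,\;\; z\pm(h,0),\;\; z\pm(0,h)\,\}.
\]

\begin{lemma}\label{lem:stab}
If $(z,h)\in B_i$, then $D_i$ contains a point of $P(z,h)$.
\end{lemma}

\begin{proof}
Assume $z\notin D_i$, that is, $|c_i-z|>r_i$. Then \eqref{eq:ball} forces $h>0$.
One coordinate of $c_i-z$ has absolute value at least $|c_i-z|/\sqrt2$, so some
$e\in\{\pm(1,0),\pm(0,1)\}$ satisfies $\langle e,c_i-z\rangle\ge r_i/\sqrt2$.
By \eqref{eq:ball},
\[
   |z+he-c_i|^2
   =|z-c_i|^2+h^2-2h\langle e,c_i-z\rangle
   \le|z-c_i|^2+h^2-\sqrt2\,h\,r_i
   \le r_i^2 .
\]
Hence $z+he\in D_i$.
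\end{proof}

\begin{lemma}\label{lem:common}
The balls $B_1,\dots,B_n$ have a common point.
\end{lemma}

\begin{proof}
The function $f(x)=\max_i\bigl(|x-m_i|^2-\rho_i^2\bigr)$ on $\R^3$ is continuous
and tends to infinity with $|x|$, so it has a minimizer $x$. We must show that
$f(x)\le0$. Suppose that $f(x)>0$, and put $v_i=m_i-x$.

The point $x$ lies in the convex hull of those $m_i$ for which the maximum in
$f(x)$ is attained. Otherwise, a small step towards the nearest point of this
hull would bring $x$ closer to all of them, and would decrease $f$. By
Carath\'eodory's theorem in $\R^3$, there are a set $J$ of one to four such
indices and weights $\lambda_i>0$ with $\sum_{i\in J}\lambda_iv_i=0$. Since
$f(x)>0$, we have $|v_i|^2>\frac32r_i^2$ for all $i\in J$.

Because the disks intersect pairwise,
\[
   |v_i-v_j|^2=|c_i-c_j|^2+\tfrac12(r_i-r_j)^2
   \le(r_i+r_j)^2+\tfrac12(r_i-r_j)^2
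   =\tfrac32r_i^2+\tfrac32r_j^2+r_ir_j .
\]
Hence $2\langle v_i,v_j\rangle=|v_i|^2+|v_j|^2-|v_i-v_j|^2>-r_ir_j$ for
$i,j\in J$. With $a_i=\lambda_ir_i$ and all sums taken over $J$, we get
\[
   0=\Bigl|\sum_i\lambda_iv_i\Bigr|^2
   >\frac32\sum_ia_i^2-\sum_{i<j}a_ia_j\;\ge\;0 .
\]
The last inequality holds because $a_ia_j\le\frac12(a_i^2+a_j^2)$ and each index
occurs in at most three pairs. This is a contradiction.
\end{proof}

\section{Existence of Five Stabbing Points}\label{sec:existence}

\begin{theorem}\label{thm:existence}
Every finite set $\D$ of pairwise intersecting disks in the plane can be stabbed
by five points.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:common}, some point $(z,h)$ lies in all the lifts. By
Lemma~\ref{lem:stab}, the set $P(z,h)$ stabs $\D$.
\end{proof}

\paragraph{Remark.}
The following picture explains the constants; the proof does not use it. For
$h>0$, project the plane stereographically onto the sphere with center $(z,0)$
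and radius $h$. The points of $P(z,h)$, together with $\infty$, become the six
vertices of a regular octahedron. Inequality~\eqref{eq:ball} says that $D_i$
becomes a cap of angular radius at least $\theta=\arccos(1/\sqrt3)$. Every such
cap contains a vertex of the octahedron, and no disk contains $\infty$. This is
Lemma~\ref{lem:stab}. Lemma~\ref{lem:common} says that a suitable projection
makes all caps this large. It works because $2\theta$ is exactly the central
angle of a regular tetrahedron. Bern and Eppstein~\cite{BE} studied the problem
of making the smallest circle on a sphere as large as possible by a M\"obius
transformation, with applications to graph drawing.

\section{Algorithmic Considerations}

It remains to compute a common point of the lifts. As usual, we work on a real
RAM with square roots. We use the following classical result.

\begin{theorem}[Megiddo~\cite{M84,M89}]\label{thm:megiddo}
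For every fixed $d$, the smallest ball enclosing $N$ given points in $\R^d$ can
be computed in deterministic $O(N)$ time.
\end{theorem}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that receives $n$ pairwise intersecting disks
in the plane and returns, in $O(n)$ time, five points that stab them.
\end{theorem}

\begin{proof}
Let $\rho=\max_i\rho_i$ and $t_i=\sqrt{\rho^2-\rho_i^2}$. Compute the smallest
ball enclosing the $2n$ points $(m_i,\pm t_i)\in\R^3\times\R$. Write its center
as $(x,w)$, with $x=(z,h)$, and return $P(z,h)$. By Theorem~\ref{thm:megiddo},
this takes $O(n)$ time.

For correctness, let $x^*$ be a common point of the lifts, as in
Lemma~\ref{lem:common}. The squared distance from $(x^*,0)$ to $(m_i,\pm t_i)$
is at most $\rho_i^2+t_i^2=\rho^2$, so the computed ball has radius at most
$\rho$. For each $i$, one of $|w-t_i|$ and $|w+t_i|$ is at least $t_i$.
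Therefore $|x-m_i|^2+t_i^2\le\rho^2$, which means that $x\in B_i$. By
Lemma~\ref{lem:stab}, $P(z,h)$ stabs every disk.
\end{proof}

\section{Conclusion}

Pairwise intersecting disks may have no common point, but their lifts always
have one, and any such point determines five stabbing points. The argument does
not reach the optimal number four, for which we refer to~\cite{CKM,Da,S81}. It
would be interesting to know whether the freedom left in our construction, such
as rotating the square about $z$, can lead to a short proof of that bound too.

\end{document}
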